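\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\title{The Zero-Cost Limit of Sequential Sampling Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a sequential sampling equilibrium, Bayesian players buy observations of their opponents' behavior before acting. As the cost $c$ of an observation vanishes, limits of equilibria are known to be Nash equilibria. This paper determines which Nash equilibria are limits and how fast they are approached. In a finite game without redundant actions, the limits are exactly the Nash equilibria that use only undominated actions, subject to one further explicit condition when a single player mixes. They include all perfect equilibria. In almost every game, the equilibrium set converges to the whole Nash set for every full-support prior. With Dirichlet priors, equilibrium regret is $O(c^{1/3})$ in every game, as is the distance between the two sets in almost every game. This exponent is sharp, and so are the exponents obtained for less regular priors.
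\end{abstract}

\section{Introduction}

A common defense of Nash equilibrium is that players can gather evidence on how others behave. Evidence is costly, however, and a player decides how much of it to gather. The defense therefore depends on how cheap evidence must be for play to be nearly Nash, and on which Nash equilibria cheap evidence can support.

Gon\c{c}alves (2022) provides a model in which to study these questions. Each player holds a prior over the opponents' distribution of actions, draws from the true distribution at a cost, stops optimally, and best replies. A fixed point is a \emph{sequential sampling equilibrium}. His Theorem 4 states that limit points of equilibria, as costs vanish, are Nash equilibria. It gives no rate. His Propositions 4 and 5 show that limits use no weakly dominated action and give converses for pure equilibria, leaving mixed equilibria open.

This paper gives the convergence theorem a sharp rate and an exact converse. We first bound the regret of the optimal sampling rule, uniformly over the true distribution and for every prior the model admits. If the prior gives mass at least of order $r^k$ to neighborhoods of radius $r$, regret is $O(c^{1/(k+3)})$. For doubling priors, such as Dirichlet priors, it is $O(c^{1/3})$, whatever the numbers of players and actions. In almost every game, the same bounds apply to the Hausdorff distance between the set of sequential sampling equilibria and the set of Nash equilibria. All these exponents, for $k\ge1$, are attained in a matching pennies game.

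We then characterize the limits in every game in which no action gives its player the same payoffs as a mixture of her other actions. Every Nash equilibrium in undominated actions in which two or more players mix is a limit, whether or not it is isolated, regular, or perfect. A single profile of priors reaches all of them. When just one player mixes there is an obstruction: if her opponents never tremble, her sample is deterministic, and she can mix only if she is indifferent. We show that this is the only obstruction.

\subsection{Related Literature}

\paragraph{Sequential Sampling.}
Cube-root scaling is classical in sequential tests of the sign of a mean (Chernoff 1961; Moriguti and Robbins 1962; Bickel and Yahav 1972), a problem that Fudenberg, Strack and Strzalecki (2018) use to model decision times. That work concerns two actions and a scalar parameter. Equilibrium analysis requires many actions and a guarantee at every true distribution, including those on the boundary of the simplex. Our proof borrows two devices from the theory of posterior concentration: fractional powers of marginal likelihoods on convex sets (Walker 2004), and decomposition into Hellinger shells (Ghosal, Ghosh and van der Vaart 2000). The use of Baire category to find priors with recurrent irregular behavior is due to Freedman (1965).

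\paragraph{Limits of Perturbed Equilibria.}
Osborne and Rubinstein (2003) and Salant and Cherry (2020) study equilibria with a fixed sample size. Osawa (2026) adds logit noise and obtains a square-root rate in the sample size near completely mixed equilibria. Our result for generic games uses the familiar robustness of regular equilibria (Harsanyi 1973). For two players, condition (a) of our characterization describes the fixed points of the refined best reply correspondence of Balkenborg, Hofbauer and Kuzmics (2013, 2015). Condition (b) involves a variant of the curb sets of Basu and Weibull (1991).

\section{Sequential Sampling Equilibrium}

The model is that of Gon\c{c}alves (2022), with expected-utility payoffs.

\paragraph{Preliminaries.}
The game $\Gamma=\langle I,A,u\rangle$ is finite, with $|I|\ge2$, $|A_i|\ge2$, and $u_i:A\to[0,1]$. When discussing a single player $i$ we drop the index, put $Y=A_{-i}$, and write $u_a\in[0,1]^Y$ for the payoff vector of action $a$. We identify $\sigma_{-i}$ with a product distribution in $\Delta(Y)$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

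\paragraph{Beliefs.}
A \emph{belief} is a Borel probability measure on $\Delta(Y)$, and beliefs carry the weak$^*$ topology. A prior is \emph{admissible} if it has full support on $\Delta(Y)$, or if it is a product of full-support measures on the sets $\Delta(A_j)$, $j\ne i$.

\paragraph{Optimal Stopping.}
The player sees independent draws $y_1,y_2,\dots$ from an unknown $p\in\Delta(Y)$ and pays $c>0$ for each. Given the prior $\mu$, let $\mu_t$ be her posterior after $t$ draws, and let
\[
v(\mu)=\max_a\int u_a\cdot q\,d\mu(q),\qquad V(\mu)=\sup_{\tau'}\E_\mu[v(\mu_{\tau'})-c\tau'],
\]
where $\tau'$ ranges over stopping times. She stops at $\tau=\min\{t:V(\mu_t)=v(\mu_t)\}$ and takes an optimal action, using a possibly random rule to break ties. Her \emph{response} $b(p)$ is the distribution of that action under $\Prob_p$.

\paragraph{Equilibrium.}
Given admissible priors and costs $c=(c_i)_i$, a \emph{sequential sampling equilibrium} is a profile $\sigma$ such that, for some tie-breaking rules, $\sigma_i=b_i(\sigma_{-i})$ for all $i$.

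We use three facts from Gon\c{c}alves (2022, Proposition 1, Remark 1, Theorem 1). The function $V$ is continuous on the space of all beliefs. For an admissible prior, $\tau$ is bounded, so $b$ is a polynomial map. Finally, an equilibrium exists for any tie-breaking rules.

\section{Rate of Convergence}

Throughout this section the tie-breaking rules are arbitrary and fixed.

\subsection{Regret}

A player's \emph{regret} at $p$ is $R(p)=\max_a u_a\cdot p-\sum_a b(p)(a)\,u_a\cdot p$. With
\[
\varepsilon(c)=\max_i\sup_{p\in\supp\mu_i}R_i(p),
\]
every sequential sampling equilibrium is an $\varepsilon(c)$-Nash equilibrium.

\paragraph{Thickness of the Prior.}
Let $H(p,q)=\|\sqrt p-\sqrt q\|_2$ be the Hellinger distance, and let $\chi^2(p\|q)=\sum_{y:p(y)>0}p(y)^2/q(y)-1$. Define
\[
N(p,r)=\{q:\chi^2(p\|q)\le r^2\},\qquad \phi(r)=\inf_{p\in\supp\mu}\mu(N(p,r)).
\]
Every admissible prior has $\phi(r)>0$ for all $r>0$. Indeed, for each $p_0$ in the support there is a fully mixed $q_0$ in the support with $\chi^2(p_0\|q_0)<r^2$. This inequality persists near $(p_0,q_0)$, and the support is compact.

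A prior with full support on $\Delta(Y)$ is \emph{doubling} if doubling the radius of a Hellinger ball multiplies its mass by at most a constant. Under a Dirichlet$(\alpha)$ prior, $x=\sqrt q$ has density proportional to $\prod_y x_y^{2\alpha_y-1}$ on the positive part of the unit sphere. The ball of radius $r\le2$ around $p$ thus has mass of order $r^{|Y|-1}\prod_y(\sqrt{p(y)}+r)^{2\alpha_y-1}$. So Dirichlet priors are doubling, as is any prior whose density lies between two positive multiples of a Dirichlet density.

\begin{theorem}\label{thm:rate}
Let a player's prior $\mu$ be admissible.
\begin{enumerate}
\item[(i)] For all $c,r>0$ and $p\in\supp\mu$,
\[
R(p)\le 4r+8|A_i|\,\bigl(c/\phi(r)\bigr)^{1/3}.
\]
In particular, if $\phi(r)\ge\kappa r^k$ for small $r$, then $R(p)=O(c^{1/(k+3)})$ uniformly in $p$.
\item[(ii)] If $\mu$ is doubling, there is $C$ such that $R(p)\le Cc^{1/3}$ for all $c>0$ and $p\in\Delta(Y)$.
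\end{enumerate}
\end{theorem}

Part (i) gives $\varepsilon(c)\to0$ for all admissible priors, so limits of equilibria are Nash.\footnote{The proof of this in Gon\c{c}alves (2022) treats the distance between the empirical and true distributions as a supermartingale. That step needs repair: for a fair coin, the distance can be zero after two draws and is always positive after three. Our argument does not use it.} The theorem rests on two lemmas. The first bounds the doubt that a player can have when she stops.

\begin{lemma}\label{lem:stop}
Let $\nu$ be any belief with $V(\nu)=v(\nu)$, and let $a$ be optimal at $\nu$. For every action $a'$ and every $\epsilon>0$,
\[
\nu\{q:(u_{a'}-u_a)\cdot q\ge\epsilon\}\le 22c/\epsilon^3 .
\]
\end{lemma}

The second shows that she is unlikely ever to become confident of something false.

\begin{lemma}\label{lem:odds}
Let $K\subseteq\Delta(Y)$ be closed and convex, with $H(p,q)\ge r$ for all $q\in K$. Let $B\subseteq N(p,r)$ have $\mu(B)>0$. For every $M>0$,
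\[
\Prob_p\Bigl(\sup_t\frac{\mu_t(K)}{\mu_t(B)}\ge M\Bigr)\le\Bigl(\frac{\mu(K)}{M\mu(B)}\Bigr)^{1/3}.
\]
\end{lemma}

All omitted proofs are in Appendix A.

\begin{proof}[Proof of Theorem \ref{thm:rate}(i)]
Let $a'$ be a best reply to $p$. For an action $a$, put $g=u_{a'}-u_a$ and $D=g\cdot p$. Actions with $D<4r$ together contribute at most $4r$ to regret.

Suppose $D\ge4r$, and take $K=\{q:g\cdot q\le D/2\}$ and $B=N(p,r)$. We have
\[
|g\cdot(p-q)|\le\|p-q\|_1\le\min\{2H(p,q),\chi^2(p\|q)^{1/2}\},
\]
so $H(p,\cdot)\ge r$ on $K$, and $B$ is disjoint from $K$. If $a$ is chosen, Lemma \ref{lem:stop} gives $\mu_\tau(K^c)\le\pi:=176c/D^3$. When $\pi\le1/2$, this implies $\mu_\tau(K)/\mu_\tau(B)\ge1/(2\pi)$, and Lemma \ref{lem:odds} gives $b(p)(a)\le(2\pi/\phi(r))^{1/3}$. That bound is trivial when $\pi>1/2$. Hence $D\,b(p)(a)\le8(c/\phi(r))^{1/3}$. Sum over $a$. For the last assertion take $r=c^{1/(k+3)}$.
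\end{proof}

Part (ii) applies the same argument at each distance from $p$, so that the two sets being compared always have comparable prior mass.

\subsection{Distance to Nash Equilibrium}

A Nash equilibrium is \emph{regular} if every pure best reply has positive probability, and the indifference conditions among the actions used have a nonsingular Jacobian on the face of profiles with those supports. Outside a closed null set of payoffs, all Nash equilibria are regular (Harsanyi 1973).

\begin{theorem}\label{thm:regular}
Let $\sigma^*$ be a regular Nash equilibrium of $\Gamma$. There is $C$ such that, for all admissible priors and all costs, some sequential sampling equilibrium lies within $C\varepsilon(c)$ of $\sigma^*$. If all Nash equilibria of $\Gamma$ are regular, the Hausdorff distance between the set of sequential sampling equilibria and the set of Nash equilibria is at most $C\varepsilon(c)$, where $C$ depends only on $\Gamma$.
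\end{theorem}

In almost every game, then, every Nash equilibrium is a limit for all admissible priors and all vanishing sequences of costs.

\paragraph{Sharpness.}
Let $A_1=A_2=\{0,1\}$. Player 1 gets 1 if the actions match and 0 otherwise. Player 2 gets 1 at $(a_1,a_2)=(0,1)$, gets $1/3$ at $(1,0)$, and gets 0 otherwise. The unique Nash equilibrium is regular, and in it the players choose action 1 with probabilities $3/4$ and $1/2$.

\begin{proposition}\label{prop:sharp}
In this game, let the players have the same prior and cost $c$, and break ties with a fair coin.
\begin{enumerate}
\item[(i)] With the uniform prior, the largest regret in any sequential sampling equilibrium, and its distance to the Nash equilibrium, are of exact order $c^{1/3}$ as $c\to0$.
\item[(ii)] For each $k\ge1$ there is a full-support prior with $\phi(r)\ge\kappa r^k$ on $(0,1]$ for which both are of exact order $c^{1/(k+3)}$.
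\end{enumerate}
\end{proposition}

The priors in (ii) have an atom at player 1's point of indifference. She suspects that her choice does not matter, and so she stops early.

\section{Reachable Equilibria}

We now drop regularity. Following Gon\c{c}alves (2022), call $\sigma$ \emph{reachable} if, for some fixed admissible priors and some costs $c^n\to0$, there are sequential sampling equilibria $\sigma^n\to\sigma$.

An action $a$ is \emph{redundant} if $u_a$ is a convex combination of the payoff vectors of the player's other actions. A strategy is \emph{undominated} if no mixed strategy weakly dominates it. Equivalently, it is a best reply to a fully mixed element of $\Delta(Y)$ (Pearce 1984, Lemma 4). For $Z\subseteq A_{-i}$, let $\mathcal B_i(Z)$ be the set of undominated actions that are best replies to some element of $\Delta(Z)$.

\begin{definition}
A profile $\sigma$ is \emph{sealed at $i$} if $\sigma_{-i}$ is a pure profile $a^*_{-i}$ and the sets
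\[
Z_i=\mathcal B_i(\{a^*_{-i}\}),\qquad Z_j=\{a^*_j\}\quad(j\ne i)
\]
satisfy $\mathcal B_j(Z_{-j})=Z_j$ for all $j$. It is \emph{unsealed} if it is sealed at no player.
\end{definition}

In words, no mixture of $i$'s undominated best replies would make another undominated action optimal for any opponent. A profile in which two players mix is always unsealed.

Let $\mathcal M$ be the set of profiles of priors with full support on the sets $\Delta(A_{-i})$. It is a dense $G_\delta$ in the compact metrizable space of belief profiles, and hence a Baire space.

\begin{theorem}\label{thm:reach}
Let $\Gamma$ have no redundant actions. A profile $\sigma$ is reachable if and only if
\begin{enumerate}
\item[(a)] $\sigma$ is a Nash equilibrium and every action it uses is undominated; and
\item[(b)] whenever $\sigma$ is sealed at $i$, the mixed strategy $\sigma_i$ is undominated.
\end{enumerate}
The costs can always be taken equal across players. Moreover, every profile of priors in a residual subset of $\mathcal M$ reaches all unsealed profiles that satisfy (a).
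\end{theorem}

The strategies in a trembling-hand perfect equilibrium are undominated, which gives the following.

\begin{corollary}
In a game without redundant actions, every perfect equilibrium is reachable.
\end{corollary}

\paragraph{An Example.}
In the game below, with payoffs multiplied by 3, the profile $(\frac12T+\frac12M,L)$ satisfies (a). It is not perfect, since $B$ weakly dominates $\frac12T+\frac12M$.
\[
\begin{array}{c|ccc}
 & L & C & R\\\hline
T & 3,1 & 3,0 & 0,0\\
M & 3,1 & 0,0 & 3,0\\
B & 3,1 & 2,x & 2,0
\end{array}
\]
If $x=1/2$, the profile is sealed and is not reachable. If $x=2$, it is unsealed and is reachable. In the second case, occasional play of $B$ makes the column player tremble, and the timing of those trembles randomizes the row player's choice.

\paragraph{Proof of the Characterization.}
We use two lemmas, both for games without redundant actions. The first implies that trembles cannot sustain themselves near a sealed profile.

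\begin{lemma}\label{lem:sealed}
Let nonempty sets $Z_j$ satisfy $\mathcal B_j(Z_{-j})=Z_j$ for all $j$, and fix admissible priors. There is $C$ such that, for all small costs, all $j$, and all $p\in\Delta(A_{-j})$,
\[
b_j(p)(A_j\setminus Z_j)\le C\,p(A_{-j}\setminus Z_{-j})^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $\sigma$ be unsealed and satisfy (a), and let $\epsilon>0$. Every profile of priors in an open dense subset of $\mathcal M$ has a sequential sampling equilibrium within $\epsilon$ of $\sigma$ at some common cost below $\epsilon$.
\end{lemma}

Lemma \ref{lem:dense} is the main step. We add to a player's prior a few atoms, favoring different actions, that take the lead in her posterior one after another. Each lead peaks near the level at which she is willing to stop, so that sampling noise decides whether she does. The weights of the atoms then control her choice probabilities.

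\begin{proof}[Proof of Theorem \ref{thm:reach}]
Let $\sigma^n\to\sigma$ be equilibria with vanishing costs. By Theorem \ref{thm:rate}, $\sigma$ is Nash. Posterior means are fully mixed, so dominated actions are never chosen. This gives (a).

If $\sigma$ is sealed at $i$, then $e_n=\sum_j\sigma^n_j(A_j\setminus Z_j)\to0$, and $e_n\le Ce_n^2$ by Lemma \ref{lem:sealed}. So $e_n=0$ for large $n$. Player $i$ then sees only $a^*_{-i}$ and stops at a deterministic, fully mixed posterior mean, to which $\sigma_i^n$ is a best reply. Since $\supp\sigma_i\subseteq\supp\sigma_i^n$ for large $n$, so is $\sigma_i$. This gives (b).

Conversely, let $\sigma$ satisfy (a) and (b) and be sealed at $i$. Let $\sigma_i$ be a best reply to the fully mixed $m$. As in the argument for pure equilibria in Gon\c{c}alves (2022), give $i$ a Dirichlet prior with mean $m$. When she sees only $a^*_{-i}$, her posterior mean is a mixture of $m$ and $a^*_{-i}$, so she can break ties by playing $\sigma_i$. By Lemma \ref{lem:sealed}, the others play $a^*_{-i}$ at all small costs. Thus $\sigma$ is itself an equilibrium at all small costs.

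Finally, intersect the sets in Lemma \ref{lem:dense} over $\epsilon=1/n$ and over a countable dense subset of the unsealed profiles satisfying (a). The intersection is residual, hence nonempty, and each of its elements reaches all such profiles.
\end{proof}

\section{Discussion}

\paragraph{Redundant Actions.}
The hypothesis of Theorem \ref{thm:reach} cannot simply be dropped. In symmetric matching pennies with payoffs 0 and 1, give player 1 a third action that pays both players $1/2$. That action and the uniform strategy of player 2 satisfy (a) and (b). The new action does not change player 1's stopping rule, and in a binary action game a player who samples is never indifferent on stopping (Gon\c{c}alves 2022, Lemma 5). So the action is never played at small costs. We do not characterize reachability in games with redundant actions. Theorems \ref{thm:rate} and \ref{thm:regular} do apply to them.

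\paragraph{Other Priors and Payoffs.}
With three or more players, product priors are covered by Theorem \ref{thm:rate}(i), Theorem \ref{thm:regular}, and the necessity half of Theorem \ref{thm:reach}. Theorem \ref{thm:rate}(ii) and the sufficiency half of Theorem \ref{thm:reach} use priors that allow for correlation. The original convergence theorem also permits payoffs that are nonlinear in the opponents' distribution, which we do not treat.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Balkenborg, D., J. Hofbauer, and C. Kuzmics. 2013. ``Refined Best Reply Correspondence and Dynamics.'' \emph{Theoretical Economics} 8: 165--192.

Balkenborg, D., J. Hofbauer, and C. Kuzmics. 2015. ``The Refined Best-Response Correspondence in Normal Form Games.'' \emph{International Journal of Game Theory} 44.

Basu, K., and J. Weibull. 1991. ``Strategy Subsets Closed under Rational Behavior.'' \emph{Economics Letters} 36: 141--146.

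Bickel, P., and J. Yahav. 1972. ``On the Wiener Process Approximation to Bayesian Sequential Testing Problems.'' \emph{Proceedings of the Sixth Berkeley Symposium} 1: 57--83.

Chernoff, H. 1961. ``Sequential Tests for the Mean of a Normal Distribution.'' \emph{Proceedings of the Fourth Berkeley Symposium} 1: 79--91.

Diaconis, P., and D. Freedman. 1990. ``On the Uniform Consistency of Bayes Estimates for Multinomial Probabilities.'' \emph{Annals of Statistics} 18: 1317--1327.

Freedman, D. 1965. ``On the Asymptotic Behavior of Bayes Estimates in the Discrete Case II.'' \emph{Annals of Mathematical Statistics} 36: 454--456.

Fudenberg, D., P. Strack, and T. Strzalecki. 2018. ``Speed, Accuracy, and the Optimal Timing of Choices.'' \emph{American Economic Review} 108: 3651--3684.

Ghosal, S., J. Ghosh, and A. van der Vaart. 2000. ``Convergence Rates of Posterior Distributions.'' \emph{Annals of Statistics} 28: 500--531.

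Gon\c{c}alves, D. 2022. ``Sequential Sampling Equilibrium.'' arXiv:2212.07725.

Harsanyi, J. 1973. ``Oddness of the Number of Equilibrium Points: A New Proof.'' \emph{International Journal of Game Theory} 2: 235--250.

Moriguti, S., and H. Robbins. 1962. ``A Bayes Test of $p\le1/2$ versus $p>1/2$.'' \emph{Reports of Statistical Application Research, JUSE} 9: 39--60.

Osawa, M. 2026. ``Sampling Logit Equilibrium and Endogenous Payoff Distortion.'' arXiv:2603.09539.

Osborne, M., and A. Rubinstein. 2003. ``Sampling Equilibrium, with an Application to Strategic Voting.'' \emph{Games and Economic Behavior} 45: 434--441.

Pearce, D. 1984. ``Rationalizable Strategic Behavior and the Problem of Perfection.'' \emph{Econometrica} 52: 1029--1050.

Salant, Y., and J. Cherry. 2020. ``Statistical Inference in Games.'' \emph{Econometrica} 88: 1725--1752.

Walker, S. 2004. ``New Approaches to Bayesian Consistency.'' \emph{Annals of Statistics} 32: 2028--2043.
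\par}

\section*{Appendix A. Omitted Proofs}

\subsection*{Proof of Lemma \ref{lem:stop}}

Let $g=u_{a'}-u_a$. We may assume $\epsilon\le1$. Consider the following plan. Before each draw, toss a coin whose odds of heads to tails are $4c/\epsilon$. On heads, stop and play $a'$. On tails, draw, and then stop and play $a$ if
\[
S_t:=\sum_{l\le t}(g(y_l)-\epsilon/2)\le-1/\epsilon .
\]
Conditional on the tosses this is an ordinary sampling plan. Its $\nu$-expected gain over playing $a$ at once is therefore at most zero.

Fix $q$ and put $x=g\cdot q$. Under $\Prob_q$, let $P$ be the probability of playing $a'$ and $T$ the expected number of draws. These are the expected numbers of heads and of tails, so $P=4cT/\epsilon$. The gain at $q$ is thus
\[
xP-cT=(x-\epsilon/4)P,
\]
which is nonnegative for $x\ge\epsilon/4$. If $x<\epsilon/4$, Wald's identity gives $(\epsilon/2-x)T\le1/\epsilon+3/2\le5/(2\epsilon)$, so the gain is at least $-10c/\epsilon^2$. If $x\ge\epsilon$, Hoeffding's lemma makes $e^{-\epsilon S_t}$ a supermartingale. Then $P\ge1-1/e$, and the gain exceeds $0.47\epsilon$. Integrating gives $0.47\epsilon\,\nu(x\ge\epsilon)\le10c/\epsilon^2$. \qed

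\subsection*{Proof of Lemma \ref{lem:odds}}

Let $Q_t=\mu_t(K)/\mu_t(B)$. It is $\Prob_p$-a.s.\ finite, because each $q\in B$ is positive on $\supp p$, and it is absorbed at zero. If $Q_t>0$, then $Q_{t+1}=Q_t\,q_K(y_{t+1})/q_B(y_{t+1})$, where $q_K$ and $q_B$ are the means of $\mu_t$ conditional on $K$ and on $B$. By convexity, $q_K\in K$ and $q_B\in N(p,r)$. H\"older's inequality, with sums over $\supp p$, gives
\[
\sum p\Bigl(\frac{q_K}{q_B}\Bigr)^{1/3}\le\Bigl(\sum\sqrt{pq_K}\Bigr)^{2/3}\Bigl(\sum\frac{p^2}{q_B}\Bigr)^{1/3}\le(1-r^2/2)^{2/3}(1+r^2)^{1/3}\le1 .
\]
So $Q_t^{1/3}$ is a nonnegative supermartingale, and Ville's inequality applies. \qed

\subsection*{Proof of Theorem \ref{thm:rate}(ii)}

Take $a$, $g$, and $D>0$ as in part (i). It suffices to show $b(p)(a)\le Cc^{1/3}/D$. Constants may depend on $g$, which takes finitely many values. We may assume $176c/D^3\le1/2$.

Let $s=p(\{g>0\})^{1/2}$. Since $D>0$, we have $D\le s^2$ and $\sum pg^2\le\sum p|g|\le2s^2$. By Cauchy--Schwarz,
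\[
|g\cdot(q-p)|\le2\sqrt2\,sH(p,q)+H(p,q)^2 .
\]
Hence $g\cdot q>D/2$ whenever $H(p,q)\le h:=D/(8s)$. If $a$ is chosen, Lemma \ref{lem:stop} therefore gives $\mu_\tau\{q:H(p,q)>h\}\ge1/2$.

\paragraph{Sets on which $a$ is bad.}
Let $\gamma$ be the smallest positive entry of $g$. Choose $\eta>0$ and a closed Euclidean ball $\Xi\subset(0,\infty)^Y$ of positive radius, depending only on $g$, such that each $\xi\in\Xi$ has norm at most $1/6$, has entries at least $\eta$ on $\{g>0\}$, and has norm at most $\gamma\eta/3$ when restricted to $\{g\le0\}$. For $r\le1$ put
\[
B_r=\{x^2/\|x\|_2^2:\ x=\sqrt p+r\xi,\ \xi\in\Xi\},
\]
where $x^2$ is taken entrywise. This set contains a Hellinger ball of radius $\kappa r$. Each $q\in B_r$ has $H(p,q)\le r/6$ and $\sqrt{p/q}\le\|x\|_2\le7/6$. Since $\chi^2(p\|q)=\sum(\sqrt p-\sqrt q)^2(1+\sqrt{p/q})^2$, we get $B_r\subseteq N(p,r)$. Also $\sum g\sqrt p\,\xi\ge\gamma\eta s/2$ and $\sum g\xi^2\ge0$, so $g\cdot q\ge\kappa rs$ on $B_r$.

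\paragraph{Shells.}
For $j\ge0$ with $2^jh<\sqrt2$, put $r_j=2^jh/\sqrt{|Y|}$. The shell $2^jh<H(p,q)\le2^{j+1}h$ is covered by the $2|Y|$ closed convex sets
\[
K_{j,y,\pm}=\bigl\{q:\ H(p,q)\le2^{j+1}h,\ \pm(\sqrt{q(y)}-\sqrt{p(y)})\ge r_j\bigr\}.
\]
Doubling gives $\mu(K_{j,y,\pm})\le C\mu(B_{r_j})$. If $a$ is chosen, some $K_{j,y,\pm}$ has posterior mass at least $2^{-j}/(8|Y|)$, while Lemma \ref{lem:stop} gives $\mu_\tau(B_{r_j})\le C8^{-j}c/D^3$. Lemma \ref{lem:odds} and a union bound yield
\[
b(p)(a)\le C\sum_{j\ge0}(4^{-j}c/D^3)^{1/3}\le Cc^{1/3}/D,
\]
as required. \qed

\subsection*{Proof of Theorem \ref{thm:regular}}

Write $\varepsilon=\varepsilon(c)$. Since equilibria exist, we may assume that $\varepsilon$ is small, by enlarging $C$. Let $T$ be the tangent space of the face of profiles with the supports of $\sigma^*$, and let $\Pi$ be the orthogonal projection onto $T$. Let $U(\sigma)=(u_i(a,\sigma_{-i}))_{i,a}$ and $z(\sigma)=\Pi U(\sigma)$. Let $w(\sigma)$ list the probabilities of the actions not used in $\sigma^*$. By regularity, $(z,w)$ is a smooth coordinate system centered at $\sigma^*$, in which the strategy profiles are the points with $w\ge0$.

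Near $\sigma^*$, unused actions are suboptimal by a fixed margin, and used actions have probability bounded below. Writing $b(\sigma)=(b_i(\sigma_{-i}))_i$, we therefore have
\begin{equation}\label{eq:local}
|w(b(\sigma))|\le C_0\varepsilon,\qquad U(\sigma)\cdot(b(\sigma)-\sigma)\ge\kappa|z(\sigma)|-|I|\varepsilon .
\end{equation}
So any fixed point of $b$ near $\sigma^*$ is within $C\varepsilon$ of it.

To find one, fix a small $\rho>0$. On the set $\{|z|\le\rho,\ w\ge0,\ |w|\le C_0\varepsilon\}$ consider
\[
(z,w)\mapsto\bigl(\mathrm{proj}\,(z-\Pi(b(\sigma)-\sigma)),\ w(b(\sigma))\bigr),
\]
where $\mathrm{proj}$ is the projection onto the ball $|z|\le\rho$. Brouwer's theorem gives a fixed point. There, $b(\sigma)-\sigma$ lies in $T$ and equals $-\lambda z$, where $\lambda\ge0$, and $\lambda=0$ unless $|z|=\rho$. The second inequality in \eqref{eq:local} rules out $|z|=\rho$. Hence $b(\sigma)=\sigma$.

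If all Nash equilibria are regular, there are finitely many. By compactness, for small $\varepsilon$ every $\varepsilon$-Nash equilibrium lies in one of the neighborhoods where \eqref{eq:local} holds. \qed

\subsection*{Proof of Proposition \ref{prop:sharp}}

Identify a distribution with the probability of action 1. For (ii), put mass $1/2$ at $p=1/2$ and spread the rest with density proportional to $|p-1/2|^{k-1}(p(1-p))^{-1/2}$. Substituting $p=\sin^2\vartheta$ shows that Hellinger balls of radius $r\le1$ have mass at least $\kappa r^k$. The construction of $B_r$ above shows that $N(p,r)$ always contains a Hellinger ball of radius $\kappa r$. So $\phi(r)\ge\kappa r^k$. The upper bounds in both parts now follow from Theorems \ref{thm:rate} and \ref{thm:regular}.

Let $(x_1,x_2)$ be an equilibrium and $\delta=|x_2-1/2|$. As $c\to0$, $\delta\to0$ and $x_1\to3/4$. By symmetry, for small $c$, player 1's response has $b(x_2)\ge0.7$ and $b(1-x_2)\le0.3$. Thus $\delta>0$, and for each $p$ in $J=[1/2-\delta,1/2+\delta]$ there is $p'\in J$ with $|b(p)-b(p')|\ge0.2$. By Wald's identity, the relative entropy between the laws of the stopped sample under $p$ and $p'$ is $\E_p[\tau]\KL(p\|p')$. Pinsker's inequality then gives $\E_p\tau\ge\kappa/\delta^2$ on $J$.

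Take $t=\lfloor\kappa/(2\delta^2)\rfloor$. Since $\tau$ is at least as good as $\tau\wedge t$,
\[
ct\,\mu(J)\le c\,\E_\mu(\tau-t)^+\le\E_\mu\bigl[\max_a u_a\cdot p-v(\mu_t)\bigr]\le\int|2p-1|\,e^{-2t(p-1/2)^2}d\mu(p).
\]
The last step applies Hoeffding's inequality to majority rule. In (i) this reads $ct\delta\le C/t$, so $c\le C\delta^3$. In (ii) it reads $ct/2\le Ct^{-(k+1)/2}$, so $c\le C\delta^{k+3}$. Finally, player 1's regret is at least $2\delta\min\{x_1,1-x_1\}$. \qed

\subsection*{Proof of Lemma \ref{lem:sealed}}

If $j$ has an action that is a best reply to everything, it is her only undominated action, and there is nothing to prove. Otherwise, for any $T$ we have $\tau\ge T$ at all small costs. To see this, apply Lemma \ref{lem:stop} to the finitely many posteriors before time $T$, each of which has all point masses in its support.

For a full-support prior, the distance between the posterior mean and the empirical distribution tends to zero as $t\to\infty$, uniformly over samples (Diaconis and Freedman 1990). For a product prior this holds for each marginal. By upper hemicontinuity of best replies, there are thus $\theta>0$ and $T\ge2/\theta$ with the following property: if $t\ge T$ and at most $\theta t$ draws fall outside $Z_{-j}$, all optimal actions lie in $\mathcal B_j(Z_{-j})=Z_j$. With $e=p(A_{-j}\setminus Z_{-j})$, we obtain
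\[
b_j(p)(A_j\setminus Z_j)\le\sum_{t\ge T}2^te^{\theta t}\le Ce^2
\]
when $2e^\theta\le1/2$. Enlarging $C$ covers the other values of $e$. \qed

\subsection*{Auxiliary Results for Lemma \ref{lem:dense}}

From here on no action is redundant. Let $O_a$ be the set of fully mixed $q$ to which $a$ is the unique best reply. These sets are open and convex, and their union is dense. If $a$ is undominated, no mixture of other actions has a payoff vector $\ge u_a$, so $O_a\ne\emptyset$ by the minimax theorem. Taking convex combinations shows that the closure of $O_a$ then contains every distribution to which $a$ is a best reply.

Call a belief \emph{simple} if it has finite support contained in $\bigcup_aO_a$. Simple beliefs are dense. They are not admissible, but part (2) below lets us work with them.

\begin{lemma}\label{lem:simple}
Let the prior $\mu$ be simple.
\begin{enumerate}
\item[(1)] The player stops if $\mu_t(O_a)\ge1-c$ for some $a$. If she stops and $a$ is optimal, then $\mu_t(O_a)\ge1-Cc$. Here $C$ depends only on $|A_i|$ and on a lower bound for the margins by which the best replies at the atoms are optimal.
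\item[(2)] Let $c<1/(2C)$ lie outside a countable set that depends on $\mu$. Suppose that $\Prob_p(\tau<\infty)=1$ for all $p$ in a compact set $P$. As $\mu'\to\mu$, the response under $\mu'$ converges to $b$ uniformly on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu_t(O_a)\ge1-c$, even perfect information is worth at most $c$. The rest of (1) is Lemma \ref{lem:stop}.

For (2), note that at each history the value of continuing is strictly decreasing in $c$. Outside a countable set of costs, it therefore never equals the value of stopping. By (1), the optimal action on stopping is unique. By continuity of $V$ and of Bayes' rule, behavior up to any fixed time $T$ is then the same for all $\mu'$ near $\mu$. Finally, $\sup_{p\in P}\Prob_p(\tau>T)\to0$ by Dini's theorem.
\end{proof}

Below, $\Lambda\to\infty$ and $c$ is any cost in $[e^{-\Lambda},2e^{-\Lambda}]$. This leaves room to avoid the countable sets in part (2).

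\paragraph{A Prior with Successive Leaders.}
Fix a simple belief $\lambda$, a number $\eta\in(0,1)$, and distinct actions $a^1,\dots,a^{d+1}$ with $d\ge1$. Put $a^0=a^2$. Take points $q^0,\dots,q^{d+1}$, possibly depending on $\Lambda$, such that $q^k$ converges to a point of $O_{a^k}$. Fix $m_0,\dots,m_d>0$ and $\zeta_1,\dots,\zeta_d\in\R$. With logarithms taken entrywise, define
\begin{gather*}
\theta_k=\log(q^{k+1}/q^k),\qquad f_k=\theta_k/m_k,\qquad \psi_k=f_{k-1}-f_k,\\
s_1=1/m_0,\qquad s_{k+1}=s_k+2/m_k,\qquad X_k(t)=\sum_{l\le t}f_k(y_l)-\sqrt\Lambda\sum_{1\le j\le k}\zeta_j .
\end{gather*}
Let $\mu=(1-\eta)\lambda+\eta\nu$, where $\nu$ is supported on the $q^k$. Its weights are chosen so that, at $t=0$ and hence at all $t$,
\begin{equation}\label{eq:odds}
G_k(t):=\log\frac{\mu_t(q^{k+1})}{\mu_t(q^k)}=\Lambda+m_k\bigl(X_k(t)-\Lambda s_{k+1}\bigr),\qquad 0\le k\le d.
\end{equation}
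For $k\ge1$ the right side also equals $-\Lambda+m_k(X_k(t)-\Lambda s_k)$. Since $G_0(0)=0$ and $G_k(0)\to-\infty$ for $k\ge1$, we have $\mu(q^0)\to\eta/2$.

\begin{lemma}\label{lem:gates}
Let the true distribution $p$ depend on $\Lambda$, with $\omega:=p\cdot f_0>0$. Suppose that $p\cdot\log(q^0/q)\ge\kappa$ for each atom $q$ of $\lambda$, that $\mathrm{Cov}_p(f_0,\dots,f_d)/\omega$ converges, and that
\[
\sqrt\Lambda\,(p\cdot\psi_k)/\omega\to\xi_k\in\R,\qquad \mathrm{Var}_p(\psi_k)/\omega\to v_k^2>0,\qquad 1\le k\le d.
\]
Then, for large $\Lambda$, the player stops almost surely, and she chooses outside $\{a^1,\dots,a^{d+1}\}$ with probability exponentially small in $\Lambda$. Moreover, $b(p)$ converges to the law of $a^K$, where $K$ is the first $k$ with
\begin{equation}\label{eq:threshold}
W_k<\frac{\zeta_k+s_k\xi_k}{v_k\sqrt{s_k}},
\end{equation}
and $K=d+1$ if there is none. The $W_k$ are jointly Gaussian standard normal variables with $|\mathrm{Corr}(W_j,W_k)|\le\sqrt{s_j/s_k}$ for $j<k$.
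\end{lemma}

\begin{proof}
For large $\Lambda$ every $p\cdot f_k$ is positive. The posterior then concentrates on $q^{d+1}$ as $t\to\infty$, so the player stops.

For an atom $q$ of $\lambda$, the process $\log(\mu_t(q)/\mu_t(q^0))$ is a random walk with bounded start, bounded steps, and drift at most $-\kappa$. By Hoeffding's lemma and Ville's inequality, it ever exceeds $x-\kappa t/2$ with probability at most $Ce^{-\kappa'x}$. By Lemma \ref{lem:simple}(1), choosing an unlisted action requires one of these walks to reach $\Lambda-C$, which proves the exponential bound. Taking $x=\log\Lambda$, we may also restrict attention to the event that, for all $t$,
\begin{equation}\label{eq:background}
\mu_t(\supp\lambda)\le C\Lambda e^{-\kappa t/2}\mu_t(q^0).
\end{equation}

The $f_k$ are uniformly bounded. By Donsker's theorem for triangular arrays, the processes $s\mapsto\Lambda^{-1/2}(X_k(\lfloor\Lambda s/\omega\rfloor)-\Lambda s)$ converge jointly on $[0,s_{d+1}+1]$ to a Brownian motion with drift, $(B_0,\dots,B_d)$. In particular, $X_k(t)=\omega t+O_P(\sqrt\Lambda)$ uniformly on this range. Call $\{t:|\omega t-\Lambda s_k|\le\Lambda^{2/3}\}$ the $k$th \emph{window}. The statements that follow hold with probability tending to one.

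Between windows $k$ and $k+1$, or before window 1 if $k=0$, \eqref{eq:odds} gives $G_j\ge\Lambda$ for $j<k$, $G_j\le-\Lambda$ for $j>k$, and $|G_k|\le\Lambda-\kappa\Lambda^{2/3}$. With \eqref{eq:background}, both $\mu_t(q^k)/c$ and $\mu_t(q^{k+1})/c$ tend to infinity, uniformly over these $t$. Since $a^k\ne a^{k+1}$, the player does not stop.

In window $k\le d$, we have $G_{k-1}=\Lambda+O(\Lambda^{2/3})$ and $G_k=-\Lambda+O(\Lambda^{2/3})$. Also $t\ge\kappa\Lambda$, because $\omega$ is bounded. So $\mu_t(q^k)\to1$, and the atoms other than $q^{k-1},q^k,q^{k+1}$ have total mass $o(c)$. By Lemma \ref{lem:simple}(1), only $a^k$ can be chosen in this window. The same lemma gives a constant $M$ such that
\[
X_{k-1}(t)\ge\Lambda s_k+M\quad\text{and}\quad X_k(t)\le\Lambda s_k-M
\]
is sufficient for stopping, while the same pair with $-M$ in place of $M$ is necessary. Within the window, each $X_j(t)-\omega t$ varies by $o_P(\sqrt\Lambda)$. In the limit, a player who reaches window $k$ therefore stops in it if $B_{k-1}(s_k)>B_k(s_k)$, and passes it if the reverse inequality holds. In window $d+1$ only the condition on $X_d$ is present, and she stops.

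The variable $B_{k-1}(s_k)-B_k(s_k)$ is normal with mean $\zeta_k+s_k\xi_k$ and variance $s_kv_k^2$. For $j<k$, the covariance of the $j$th and $k$th such variables is at most $s_jv_jv_k$ in absolute value. This proves the lemma.
\end{proof}

The first two conclusions also hold, with the same proof, for $d=0$ and $\nu=\delta_{q^0}$ with $q^0\in O_{a^1}$.

\paragraph{The Size of Trembles.}
For a fixed simple prior, an action $a$, and $x,p\in\Delta(Y)$, define
\[
L_a(x)=\max_{q\in O_a}x\cdot\log q-\max_{q\notin O_a}x\cdot\log q,\qquad
\gamma_a(p)=\inf_{x:L_a(x)>0}\frac{\KL(x\|p)}{L_a(x)} .
\]
The maxima run over atoms of the prior, with $\max\emptyset=-\infty$ and $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:tremble}
On $\{p:L_a(p)<0\}$, the function $\gamma_a$ is continuous with values in $(0,\infty]$, and the infimum is attained when finite. If $p_\Lambda\to p$ and $L_a(p)<0$, then $\Lambda^{-1}\log b(p_\Lambda)(a)\to-\gamma_a(p)$.
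\end{lemma}

\begin{proof}
The compact set $\{x:L_a(x)\ge0\}$ excludes $p$, so on it $\KL(x\|p')\ge\kappa$ for all $p'$ near $p$. On this set the ratio defining $\gamma_a$, valued in $(0,\infty]$, is jointly lower semicontinuous, and is continuous in $p$ for each $x$. This gives the first sentence.

If the player chooses $a$ at time $t$ with empirical distribution $x$, Lemma \ref{lem:simple}(1) gives $tL_a(x)\ge\Lambda-C$. Then $t\KL(x\|p_\Lambda)$ is at least $\gamma_a(p_\Lambda)(\Lambda-C)$, and also at least $\kappa t$. There are at most $(t+1)^{|Y|}$ empirical distributions, each with probability at most $e^{-t\KL(x\|p_\Lambda)}$. So, for any $\delta\in(0,1)$,
\[
b(p_\Lambda)(a)\le e^{-(1-\delta)\gamma_a(p_\Lambda)(\Lambda-C)}\sum_t(t+1)^{|Y|}e^{-\delta\kappa t},
\]
which gives the upper bound.

For the lower bound, take $x$ with $L_a(x)>0$ and $\KL(x\|p)<\infty$. Under $\Prob_x$, the posterior log odds of $O_a$ are almost surely $tL_a(x)+o(t)$. By Lemma \ref{lem:simple}(1), with probability tending to one the player chooses $a$ by time $t=\lceil(1+\delta)\Lambda/L_a(x)\rceil$. A change of measure and the law of large numbers give this event $\Prob_{p_\Lambda}$-probability at least $e^{-t(\KL(x\|p)+o(1))}$.
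\end{proof}

\subsection*{Proof of Lemma \ref{lem:dense}}

Let $S_i\supseteq\supp\sigma_i$ be the set of undominated best replies to $\sigma_{-i}$, and let $d_i=|S_i|-1$. Label the players so that $d_1$ is largest. Then $d_1\ge1$, as otherwise $\sigma$ would be sealed. Given an ordering $a^1,\dots,a^{d_i+1}$ of $S_i$, define the \emph{hazards} of a strategy $x$ by
\[
\pi_k(x)=\frac{x(a^k)}{x(a^k)+\dots+x(a^{d_i+1})},\qquad 1\le k\le d_i .
\]
A strategy is determined by its hazards and by the vector $w$ of its probabilities outside $S_i$. Let $\Phi$ be the standard normal distribution function.

Let $\mathcal U$ be a nonempty product of open sets of beliefs. Choose simple beliefs $\lambda_i$ with no atom at $\sigma_{-i}$, and $\eta>0$, such that $((1-\eta)\lambda_i+\eta\nu_i)_i\in\mathcal U$ for all $(\nu_i)_i$. Choose $\rho>0$ so small that, for every $i$, $\KL(\sigma_{-i}\|q)>3\rho$ for all atoms $q$ of $\lambda_i$ and for some $q$ in each $O_a$, $a\in S_i$. These strict inequalities persist when $\sigma_{-i}$ is replaced by a nearby $p'$. Since $\sigma_{-i}$ lies in the closure of the convex set $O_a$, for such $p'$ the function $\KL(p'\|\cdot)$ takes every value in $[\rho,2\rho]$ on $O_a$.

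We will find simple priors in $\mathcal U$, an arbitrarily small common cost, and a box on which the equilibrium equations satisfy the sign conditions of the Poincar\'e--Miranda theorem.\footnote{A continuous map from a box in $\R^N$ to $\R^N$ has a zero if, for each $k$, its $k$th component is nonnegative on one of the two faces where the $k$th coordinate is extreme, and nonpositive on the other.} Players will stop almost surely throughout the box. Each sign condition will either be strict or say only that a probability is nonnegative. By Lemma \ref{lem:simple}(2), the conditions then hold for all priors in $\mathcal M$ near the simple ones. This gives a nonempty open subset of $\mathcal U\cap\mathcal M$ with an equilibrium within $\epsilon$ of $\sigma$, which proves the lemma.

\subsubsection*{Case 1: $d_j\ge1$ for some $j\ne1$}

Fix a profile $\sigma^0$, with supports exactly $S_i$, close enough to $\sigma$. Order each $S_i$ arbitrarily and define $z_{ik}$ by $\Phi(z_{ik})=\pi_k(\sigma_i^0)$. Let $r_i=\min\{d_i,\sum_{j\ne i}d_j\}$. Call the last $r_i$ of the indices $1,\dots,d_i$ \emph{active}, and the others \emph{passive}. Only player 1 can have passive indices, and $r_i\le\sum_{j\ne i}r_j$ for all $i$.

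\paragraph{Step 1: Location of the atoms.}
Fix a player with $d\ge1$. Let $p'=\sigma^0_{-i}$, which is not a point mass, and let $\mathcal L$ be the set of fully mixed $q$ with $\KL(p'\|q)=\rho$. We choose $\bar q^k\in\mathcal L\cap O_{a^k}$ for $k=1,\dots,d+1$ in turn, and write $\bar\theta_k=\log(\bar q^{k+1}/\bar q^k)$.

We claim that, given $\bar q^k$ and any nonzero $\alpha\in\R^Y$ with zero sum and support in $\supp p'$, we can choose $\bar q^{k+1}$ so that $\alpha\cdot\bar\theta_k\ne0$. If $|Y|=2$ any choice works, since $\bar\theta_k$ is nonzero and orthogonal to $p'$. If $|Y|\ge3$, then $\mathcal L$ is a smooth manifold of positive dimension. At a critical point of $\alpha\cdot\log q$ on $\mathcal L$, Lagrange's condition makes $\alpha$ a linear combination of $p'$ and $q$, and hence a multiple of $q-p'$. The line $p'+\R\alpha$ meets $\mathcal L$ at most twice. So $\alpha\cdot\log q$ is not constant on the nonempty open subset $\mathcal L\cap O_{a^{k+1}}$, and the claim follows.

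Let $T_j$ be the space of zero-sum vectors supported on the last $r_j+1$ actions of $S_j$. Consider the square matrix whose rows are the derivatives at $\sigma^0$, along $\bigoplus_jT_j$, of the functions $x\mapsto\bar\theta_{ik}\cdot x_{-i}$, for active $(i,k)$. Its determinant is multilinear in the vectors $\bar\theta_{ik}$. If those vectors were unrestricted, each row of player $i$ could be any functional vanishing on $T_i$. Since $2\max_ir_i\le\sum_ir_i$, the cyclic shift by $\max_ir_i$ is a permutation matrix with zero diagonal blocks. So the determinant is not identically zero.

Start from unrestricted vectors with nonzero determinant, and replace them by actual vectors $\bar\theta_{ik}$, one at a time and in increasing order of $k$. At each replacement the determinant has the form $\alpha\cdot\bar\theta_{ik}$ with $\alpha$ as in the claim, so we can keep it nonzero. For passive indices, apply the claim with any $\alpha$. In the end the matrix is nonsingular, and $\varsigma_{ik}:=(p'\cdot\bar\theta_{ik}^2)^{1/2}>0$ for all $i,k$.

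\paragraph{Step 2: Responses.}
For each player take $q^0\in O_{a^0}$ with $\KL(p'\|q^0)=2\rho$. If $d=0$, read $a^0=a^1$ and use $\nu=\delta_{q^0}$. Otherwise, for a large integer $n$, put $m_k=\rho n^{-k}$ and $q^1=\bar q^1$. Obtain $q^2,\dots,q^{d+1}$ by moving $\bar q^2,\dots,\bar q^{d+1}$ slightly toward $p'$, so that $p'\cdot\theta_k=m_k$ for all $k$. Then $f_0$ does not depend on $n$, and $p'\cdot f_k=1$. As $n\to\infty$, we have $s_k/s_{k+1}\to0$ and
\[
\ell_k:=-m_k\psi_k=\theta_k-\theta_{k-1}/n\to\bar\theta_k,\qquad\text{with } p'\cdot\ell_k=0 .
\]
Use the prior \eqref{eq:odds} with $\zeta_k=z_k\varsigma_k\sqrt{s_k}/m_k$, and put
\[
h_k(p)=\sqrt{s_k\Lambda}\,(p\cdot\ell_k)/\varsigma_k .
\]
For fixed large $n$, Lemma \ref{lem:gates} applies along a subsequence of any sequence of $p$ near $p'$ with all $|h_k(p)|\le1$. The threshold in \eqref{eq:threshold} is the limit of
\[
\frac{\varsigma_k}{\mathrm{Var}_p(\ell_k)^{1/2}}\Bigl(z_k\sqrt\omega-\frac{h_k(p)}{\sqrt\omega}\Bigr).
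\]
As $p\to p'$ and $n\to\infty$, both $\omega$ and the leading fraction tend to one, and the correlations among the $W_k$ vanish. Hence, for every $\epsilon'>0$, there is a neighborhood of $p'$ such that, for all large $n$ and then all large $\Lambda$,
\begin{equation}\label{eq:hazard}
\bigl|\pi_k(b(p))-\Phi(z_k-h_k(p))\bigr|<\epsilon'
\end{equation}
for all $k$ and all $p$ in that neighborhood with $\max_k|h_k(p)|\le1$. On the same set, the probabilities outside $S_i$ are uniformly exponentially small in $\Lambda$.

\paragraph{Step 3: The fixed point.}
By Step 1, for large $n$ the active functions $\ell_{ik}\cdot x_{-i}$, the passive hazards of $x_1$, and $w(x)$ are coordinates for profiles $x$ near $\sigma^0$. The neighborhood, and the Lipschitz constant of the inverse, can be taken independent of $n$. Consider the box
\[
|h_{ik}(x_{-i})|\le1\ \ (\text{active}),\qquad |\pi_k(x_1)-\pi_k(\sigma_1^0)|\le\delta\ \ (\text{passive}),\qquad 0\le w(x)\le1/\Lambda .
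\]
Choose $\delta$ small, then $n$ large, then $\Lambda$ large. The box consists of strategy profiles within $O(\delta)$ of $\sigma^0$.

Suppose there are passive indices, and let $k_0$ be player 1's first active index. Then $r_1=\sum_{j\ne1}d_j$, so her active functions and $w$ determine $x_{-1}$. On the box,
\[
|x_{-1}-\sigma^0_{-1}|\le C\bigl((s_{k_0}\Lambda)^{-1/2}+\Lambda^{-1}\bigr).
\]
For passive $k$ this gives $|h_{1k}|\le C\sqrt{s_k/s_{k_0}}+o(1)$, which is small for large $n$. Moreover $x_{-1}\to\sigma^0_{-1}$ as $\Lambda\to\infty$, so \eqref{eq:hazard} holds for player 1 with $\epsilon'$ as small as we like. Thus $|\pi_k(b_1)-\pi_k(\sigma_1^0)|<\delta/2$. It follows that $\pi_k(b_1)-\pi_k(x_1)$ has strictly opposite signs on the two faces for this $k$.

For active $(i,k)$, \eqref{eq:hazard} shows that $\pi_k(b_i)-\pi_k(x_i)$ is close to $\Phi(z_{ik}\mp1)-\Phi(z_{ik})$ on the faces $h_{ik}=\pm1$. These values have strictly opposite signs. Finally, each entry of $w(b(x))-w(x)$ is nonnegative on its lower face and negative on its upper face. These are the required sign conditions.

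\subsubsection*{Case 2: $S_j=\{a^*_j\}$ for all $j\ne1$}

Here $\sigma_{-1}$ is the pure profile $y^*=a^*_{-1}$. Since $\sigma$ is not sealed at 1, some opponent $j'$ has an undominated action $a'\ne a^*_{j'}$ that is a best reply to some $p^\dagger\in\Delta(S_{-j'})$. As $a'\notin S_{j'}$, we have $p^\dagger\ne\sigma_{-j'}$.

\paragraph{Step 1: A dominant tremble.}
Choose simple priors for the players $j\ne1$, within their factors of $\mathcal U$, such that $L_{a^*_j}(\sigma_{-j})>0$ and, for player $j'$, $L_{a'}(p^\dagger)>0$. To do so, start without atoms at these points, and add light atoms of $O_{a^*_j}$ and $O_{a'}$ very close to them. After a small perturbation, $\KL(q\|q')\ne\KL(q\|q'')$ for any three distinct atoms of one prior.

Take $\sigma^0=(\sigma^0_1,y^*)$ near $\sigma$, with $\supp\sigma_1^0=S_1$, such that no $\sigma^0_{-j}$ is an atom. Consider the exponents $\gamma_{j,a}(\sigma^0_{-j})$ of Lemma \ref{lem:tremble}, for $j\ne1$ and $a\ne a^*_j$. The one for $(j',a')$ is finite. Let $(j,a)$ have the smallest exponent $\gamma$, and let $x$ attain the infimum that defines it at $p=\sigma^0_{-j}$.

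The point $x$ is not an atom of $j$'s prior. Otherwise $L_a(x')=x'\cdot\log(x/q')$ for $x'$ near $x$, where $q'$ is the atom outside $O_a$ that minimizes $\KL(x\|q')$. The function $\KL(x'\|p)-\gamma L_a(x')$ would then have an interior minimum with value zero at $x$, which forces $p=x^{1-\gamma}(q')^\gamma$ entrywise. The entries of the right side have a sum that is strictly convex in $\gamma$ and equals one at $\gamma=0$ and $\gamma=1$. So $\gamma=1$ and $p=q'$, which we excluded.

We can therefore add to $j$'s prior a light atom in $O_a$, obtained by moving the atom of $O_a$ that maximizes $x\cdot\log q$ slightly toward $x$. This raises $L_a(x)$, raises no other action's $L$, and preserves $L_{a^*_j}(p)>0$. Now $(j,a)$ has the strictly smallest exponent. By continuity, there are a number $\gamma_1$ and a small compact neighborhood $\mathcal X$ of $\sigma^0$ on which $\gamma_{j,a}<\gamma_1$, all the other exponents exceed $\gamma_1$, and $L_{a^*_l}>0$ for each opponent $l$.

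The function $x_1\mapsto\gamma_{j,a}$, with the other players at $y^*$, is not locally constant at $\sigma^0_1$ on $\Delta(S_1)$. Indeed, any minimizer in its definition lies in $\Delta(S_{-j})$, which is a copy of $\Delta(S_1)$, and moving $x_1$ toward it lowers the ratio. So the function is nonconstant along some short segment $[x^-,x^+]$, interior to $\mathcal X$, on which all actions of $S_1$ have positive probability and only two of these probabilities change. Order $S_1$ so that those two actions come last. Choose the endpoints to have different exponents, take $\gamma_0$ strictly between them, and put $e_0=e^{-\gamma_0\Lambda}$. Note that $0<\gamma_0<\gamma_1$.

\paragraph{Step 2: Player 1's response.}
Write $d=d_1$. Let $y^\dagger$ be $y^*$ with $a^*_j$ replaced by $a$. Two undominated actions of player 1 tie at $y^*$, so $|Y|\ge3$. We can thus choose $\bar q^k\in O_{a^k}$, for $0\le k\le d+1$, such that $\bar q^k(y^*)=e^{-\rho}$ and each $\bar\theta_k=\log(\bar q^{k+1}/\bar q^k)$ has $\bar\theta_k(y^\dagger)\ne0$. Put $m_k=n^{-k}$. Move these points by $O(e_0)$ to obtain $q^k$ with
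\[
\theta_k(y^*)=e_0\bigl(m_k-\bar\theta_k(y^\dagger)\bigr).
\]
Consider the box of opponents' profiles $x_{-1}$ in which
\[
x_j(a)=e_0\bigl(1+h/\sqrt{s_d\Lambda}\bigr),\qquad |h|\le h_0,
\]
and every other action outside $y^*$ has probability in $[0,e^{-\gamma_1\Lambda}]$. For fixed $n$ and $p=x_{-1}$ in this box,
\[
p\cdot f_k=e_0\Bigl(1+\frac{h\,f_k(y^\dagger)}{\sqrt{s_d\Lambda}}+O(e^{-\kappa\Lambda})\Bigr),\qquad
\mathrm{Cov}_p(f_k,f_l)=e_0\bigl(f_k(y^\dagger)f_l(y^\dagger)+o(1)\bigr).
\]
Let $\bar\psi_k$ be the limit of $\psi_k(y^\dagger)$. It is nonzero for large $n$, since $m_k\bar\psi_k=\bar\theta_{k-1}(y^\dagger)/n-\bar\theta_k(y^\dagger)$. Lemma \ref{lem:gates} applies with $v_k=|\bar\psi_k|$ and $\xi_k=h\bar\psi_k/\sqrt{s_d}$. Taking $\zeta_k=z_kv_k\sqrt{s_k}$, the thresholds in \eqref{eq:threshold} are
\[
z_k+\mathrm{sign}(\bar\psi_k)\,h\sqrt{s_k/s_d}.
\]
As $n\to\infty$, the limiting hazards tend to $\Phi(z_k)$ for $k<d$, and to $\Phi(z_d\pm h)$ for $k=d$. Choose $z$ and $h_0$ so that these hazards trace the segment $[x^-,x^+]$ as $h$ ranges over $[-h_0,h_0]$. For large $n$ and then large $\Lambda$, $b_1(x_{-1})$ is uniformly close to the segment. It is close to one endpoint on the face $h=-h_0$, and to the other on the face $h=h_0$.

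\paragraph{Step 3: The fixed point.}
Substitute $x_1=b_1(x_{-1})$ into the equations of the other players. The resulting profile stays in the interior of $\mathcal X$, where those players stop almost surely. By Lemma \ref{lem:tremble}, each action outside $y^*$, other than $j$'s action $a$, is chosen with probability in $[0,e^{-\gamma_1\Lambda})$. By the same lemma and the choice of $\gamma_0$, the ratio $b_j(x_{-j})(a)/e_0$ tends to zero on one of the faces $h=\pm h_0$ and to infinity on the other, while $x_j(a)/e_0\to1$. These are the required sign conditions. \qed

\end{document}
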